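\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SSS}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\vv}{\mathbf v}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The legs of spherical and constant mean curvature surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

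\keywords{Spherical surfaces, constant mean curvature, loop groups, irregular singularities, Riemann--Hilbert problems}
\subjclass[2020]{Primary 53A10, 53C43; Secondary 53A05, 34M40, 34M50}

\begin{abstract}
We find the shape at infinity of the spherical surfaces, and the parallel constant mean curvature surfaces, that the DPW method produces at a nondegenerate irregular singular point of the potential. No symmetry or smallness is assumed. For a polynomial potential $(a,b)$ there are exactly $\deg a+\deg b+2$ legs, as Brander observed experimentally. Each leg of the constant mean curvature surface is asymptotic to a round cylinder, whose axis is determined by a linear differential equation. Consecutive legs are joined along the cone over a self-similar vortex filament. The end is always complete, and it is proper if and only if no two consecutive legs have opposite directions. Conversely, the axes can be prescribed, with no balancing condition and independently of the Hopf differential. We also describe the singular set of the spherical surface near infinity.
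\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and goals}
A surface in $\R^3$ is called \emph{spherical} if its Gauss curvature is $1$. Its unit normal $N$ is harmonic for the conformal structure given by the second fundamental form, and the two surfaces at distance $1$ from it have constant mean curvature (CMC) $\pm 1/2$. Unless it is round, a spherical surface meets singularities when it is continued, so the natural global objects are the \emph{spherical frontals} studied by Brander \cite{Br}. The method of Dorfmeister, Pedit and Wu (DPW) \cite{DPW} produces these surfaces from holomorphic potentials. It involves an Iwasawa decomposition in a loop group, which can rarely be computed. A basic problem is therefore to read the shape of a surface from its potential.

The ends of the surface correspond to singular points of the potential. For regular singular points of Delaunay type the problem was solved by Kilian, Rossman and Schmitt \cite{KRS}, see also \cite{Ra}: the end is asymptotic to a Delaunay surface. But the simplest potentials, namely
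\begin{equation}\label{potential}
\eta=\lambda^{-1}\mat{0}{a}{b}{0}\dd z
\end{equation}
with polynomials $a$ and $b$, have an \emph{irregular} singular point at infinity. Pictures of these surfaces show a number of ``legs''. On the evidence of his computations, Brander \cite[\S3.2]{Br} proposed the rule
\[
\text{number of legs}=\deg a+\deg b+2 .
\]
He also asked whether the singularities, and the topology of the regular regions, can be predicted from the potential \cite[\S6.1]{Br}.

The case that is well understood is that of Smyth's surfaces \cite{Sm}, where $(a,b)=(1,cz^n)$. Their metric is rotationally symmetric, so the Gauss equation reduces to the third Painlev\'e equation \cite{Bo,BI}. Timmreck, Pinkall and Ferus \cite{TPF} proved that they are proper, and Bobenko and Kitaev \cite{BK} determined their asymptotic cone. Many other irregular ends have been constructed \cite{KMS,KS,Mo}, but to our knowledge their shape has only been studied numerically. (Bounds for the DPW metric, which prove completeness of certain ends, appear in the recent preprint \cite{Toe}.) The goal of this article is an asymptotic theory of irregular ends that needs no symmetry.

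\subsection*{Organization and results of this article}
For polynomial potentials our main results can be summarized as follows.

\begin{theorem}\label{mainthm}
Let $a,b$ be nonzero polynomials, put $m=\deg a+\deg b+2$, and let $f:\C\to\R^3$ be the spherical frontal with normalized potential \eqref{potential} and basepoint $0$. For $k\in\Z/m$, let $\vv_k\in\CP^1\cong\SSS^2$ be the line of initial values $\psi(0)$ of those solutions of
\[
\psi'=-\mat0ab0\psi
\]
that decay in the $k$-th Stokes sector. Then:
\begin{enumerate}
\item The CMC surfaces $f+N$ and $f-N$, which are branched only at the zeros of $a$ and of $b$ respectively, are complete.
\item The surface has exactly $m$ legs. On the $k$-th leg, $f$ is asymptotic to a half-line with direction $\vv_k$, and $f\pm N$ are asymptotic to the cylinder of radius $1$ about this half-line.
\item Between the $k$-th leg and the next, $f$ is asymptotic to the cone over a curve with torsion equal to its arc length and with constant curvature $2\sqrt{\nu_k}$. Here $e^{-\pi\nu_k}=\frac12|\vv_{k+1}-\vv_k|$, and the curve is a straight line if $\nu_k=0$.
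\item The maps $f$ and $f\pm N$ are proper if and only if $\vv_{k+1}\ne-\vv_k$ for all $k$.
\end{enumerate}
\end{theorem}

The theorem is a special case of results that are local at the end. These allow $a$ and $b$ to depend on $\lambda$, and allow any analytic initial condition. Section \ref{prelim} defines this class of ends and the axes of their legs. In Section \ref{iwasawa} we compute the Iwasawa decomposition asymptotically and obtain the metric (Theorem \ref{metricthm}). Section \ref{legs} gives the precise form of items (2)--(4), with error terms (Theorems \ref{legthm} and \ref{conethm}).

In Section \ref{prescribe} we solve the inverse problem (Theorem \ref{prescribethm}). Any $m\geq3$ oriented lines, with at least three different directions and with consecutive directions distinct, are the axes of a complete CMC plane. Its Hopf differential can be any polynomial of degree $m-2$. This contrasts with harmonic maps to the hyperbolic plane, where an injective harmonic map with polynomial Hopf differential has an ideal polygon as its image \cite{HTTW}, and, for a complete map, the differential determines the polygon.

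In Section \ref{singular} we answer Brander's question on singularities outside a compact set, under an explicit nonvanishing condition (Theorem \ref{singthm}). The singular curves are either nested closed curves or finitely many spirals. Each has exactly one swallowtail every time that it crosses a leg.

The main tool is the nonlinear steepest descent method of Deift and Zhou \cite{DZ}, with the parabolic cylinder model of Its \cite{Its}, recalled in Appendix \ref{model}. Bobenko and Its \cite{BI} related the Iwasawa decomposition to a Riemann--Hilbert problem in the symmetric case. We build such a problem from the recessive solutions of the potential, regarded as functions of $\lambda$, in the spirit of \cite{GMN}.

\section{Preliminaries}\label{prelim}

\subsection{The DPW method}
Put $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\sigma_3=\diag(1,-1)$ and $c^{\sigma_3}=\diag(c,c^{-1})$. As in \cite{Br}, we identify $\R^3$ with $\mathfrak{su}(2)$, with inner product $-2\trace(XY)$ and cross product $[X,Y]$. The matrices $e_1=-\frac i2\sigma_1$, $e_3=\frac i2\sigma_3$ and $e_2=[e_3,e_1]$ form an orthonormal basis.

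We write $\lambda=|\lambda|e^{i\varphi}$, and a dot denotes $\partial/\partial\varphi$. The conjugate transpose of a matrix $X$ is $X^\dagger$, and $X^*(\lambda)=X(1/\bar\lambda)^\dagger$. On the universal cover of $\C^*$, the reflection $\lambda\mapsto1/\bar\lambda$ preserves $\varphi$, and the point $\lambda=1$ has $\varphi=0$.

Consider a potential \eqref{potential} in which $a(z,\lambda)$ and $b(z,\lambda)$ are holomorphic for $|\lambda|<1+\epsilon$ and even in $\lambda$. Let $\Phi$ be an $SL(2,\C)$-valued solution of $\dd\Phi=\Phi\eta$ that is holomorphic in $\lambda$ on an annulus around the unit circle and satisfies $\Phi(z,-\lambda)=\sigma_3\Phi(z,\lambda)\sigma_3$. In the Iwasawa decomposition $\Phi=FB$, the factor $F$ is unitary for $|\lambda|=1$, and $B$ is holomorphic for $|\lambda|<1$, with $B(z,0)=\rho^{\sigma_3}$ and $\rho>0$. Both factors have the same symmetry as $\Phi$. By reflection, they are holomorphic on an annulus around the unit circle that does not depend on $z$. The spherical frontal, its normal and the parallel CMC surfaces are
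\begin{equation}\label{sym}
f=\dot FF^{-1}\big|_{\lambda=1},\qquad N=\Ad_Fe_3\big|_{\lambda=1},\qquad g_\pm=f\pm N .
\end{equation}
The surface $g_+$ is immersed where $a(z,0)\neq0$, and $g_-$ is immersed where $b(z,0)\ne0$. Their Hopf differentials are constant multiples of $a(z,0)b(z,0)\,\dd z^2$.

\subsection{Irregular ends}
\begin{definition}\label{enddef}
Let $a,b$ be defined for all large $|z|$. We say that $z=\infty$ is a \emph{nondegenerate irregular end of order $m\ge1$} if there are integers $m_1,m_2$, with $m=m_1+m_2+2$, such that $z^{-m_1}a$ and $z^{-m_2}b$ extend holomorphically to $z=\infty$ and have no zeros there for $|\lambda|\le1$.
\end{definition}

If $a$ and $b$ do not depend on $\lambda$, this says only that they are meromorphic at the end and that $ab\,\dd z^2$ has a pole of order $m+2\geq 3$. We assume from now on that we have such an end. We work on the universal cover of $\{|z|>R_0\}$, with $R_0$ large and $\epsilon$ small enough that $ab\ne0$. We say that the end \emph{closes} if $f$ and $N$ descend to $\{|z|>R_0\}$.

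Choose a branch $d=(a/b)^{1/4}$ and a basepoint $z_*$, and put
\[
W(z,\lambda)=\int_{z_*}^z \frac{a}{d^2}\,\dd z,\qquad S(z,\lambda)=d^{\sigma_3}E,\qquad E=\frac1{\sqrt2}\mat1{-1}11 .
\]
These functions are even in $\lambda$. We have $\dd W^2=ab\,\dd z^2$ and $W\sim c(\lambda)z^{m/2}$, with $c(\lambda)\neq0$. Fix a continuous determination of $\arg W$ for large $z$. Our coordinate on the end is
\[
w=W(z,0)=x+iy=re^{i\theta}.
\]
One turn around the end increases $\theta$ by $m\pi+o(1)$. \emph{All estimates below hold as $r\to\infty$, uniformly for $\theta$ in a bounded interval.}

Define real functions $u$ and $\alpha$ by $\rho\, d(z,0)=e^{(u+i\alpha)/2}$. Then $F^{-1}\dd F$ is the sum of a diagonal form independent of $\lambda$ and of $\lambda^{-1}\mathsf U\,\dd w-\lambda \mathsf U^\dagger\dd\bar w$, where $\mathsf U=e^{(u+i\alpha)\sigma_3}\sigma_1$. Differentiating \eqref{sym} gives the usual formulas
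\begin{gather}
|\dd f|^2=16(\cosh^2\!u\,\dd x^2+\sinh^2\!u\,\dd y^2),\qquad |\dd g_\pm|^2=16e^{\pm2u}|\dd w|^2,\label{metrics}\\
u_{xx}+u_{yy}+8\sinh2u=0.\label{gauss}
\end{gather}

\subsection{Recessive solutions and axes}
Let $\varepsilon_k=(1,0)^t$ for even $k$ and $\varepsilon_k=(0,1)^t$ for odd $k$. The next lemma is the Liouville--Green approximation, in a form that is uniform as $\lambda\to0$.

\begin{lemma}\label{wkb}
There are solutions $\psi_k(z,\lambda)$, $k\in\Z$, of $\dd\psi=-\eta\psi$, holomorphic on the universal cover of $0<|\lambda|<1+\epsilon$, with the following properties. For each $k$, and for $\varphi$ in a bounded interval, there is $R_1$ such that
\begin{equation}\label{wkbeq}
\psi_k=e^{-(-1)^kW/\lambda}\,S\,\big(\varepsilon_k+O(\lambda/W)\big)
\quad\text{if } |W|\ge R_1,\ \ |\arg W-\varphi-k\pi|\le\tfrac{5\pi}4 .
\end{equation}
Moreover,
\begin{equation}\label{psirel}
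\det(\psi_k,\psi_{k+1})=(-1)^k,\qquad \psi_k(z,e^{i\pi}\lambda)=-\sigma_3\psi_{k+1}(z,\lambda).
\end{equation}
Finally, $\psi_1-\psi_{-1}=\mathfrak s(\lambda)\psi_0$, where $|\mathfrak s(\lambda)|\le Ce^{C/|\lambda|}$ for bounded $\varphi$.
\end{lemma}

\begin{proof}
Use $t=W/\lambda$ as the independent variable, and put $\mu=\frac12\lambda\,\partial_W\log d$. Then $\mu=O(t^{-1})$ and $\mu_t=O(t^{-2})$, uniformly in $\lambda$. The substitution $\psi=S\tilde\psi$ gives $\tilde\psi_t=(-\sigma_3+2\mu\sigma_1)\tilde\psi$. The further substitution $\tilde\psi=(I+\mu\sigma_3\sigma_1)\hat\psi$ gives $\hat\psi_t=(-\sigma_3+\mathsf Q)\hat\psi$, with $\mathsf Q=O(t^{-2})$.

For $k=0$, we look for $\hat\psi=e^{-t}\phi$ with
\[
\phi(t)=\varepsilon_0-\int_t^{+\infty}\diag\big(1,e^{2(t-t')}\big)\,\mathsf Q(t')\phi(t')\,\dd t' .
\]
A point with $|\arg t|\le5\pi/4$ is joined to $+\infty$ by a vertical segment followed by a horizontal ray, along which $\Re t'$ does not decrease, $|t'|\ge|t|/\sqrt2$, and $\int|t'|^{-2}|\dd t'|=O(1/t)$. So the Neumann series converges and $\phi=\varepsilon_0+O(1/t)$. For $\lambda$ near a given value we may use a fixed path in the $z$-plane, so the solution is holomorphic in $\lambda$. The other values of $k$ are treated in the same way.

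The determinant in \eqref{psirel} is constant in $z$, and is computed from \eqref{wkbeq}. The second identity follows from $\eta(-\lambda)=\sigma_3\eta(\lambda)\sigma_3$, from $\sigma_3S=-S\sigma_1$, and from the uniqueness of a recessive solution with given leading term. By \eqref{psirel}, $\psi_1-\psi_{-1}$ is a multiple $\mathfrak s\psi_0$ of $\psi_0$, with $\mathfrak s=\det(\psi_1,\psi_{-1})$. At the point where $W=R_1e^{i(\varphi+k\pi)}$ we have $\psi_k=O(e^{R_1/|\lambda|})$. These points lie in a compact set, so Gronwall's inequality gives $\psi_k(z_*,\lambda)=O(e^{C/|\lambda|})$. This bounds $\mathfrak s$.
\end{proof}

The vectors $\xi_k(\lambda)=\Phi(z,\lambda)\psi_k(z,\lambda)$ do not depend on $z$. They are holomorphic near $|\lambda|=1$ and satisfy \eqref{psirel}. For $|\lambda|=1$, let $\Pi_k$ be the orthogonal projection onto $\C\xi_k$, and put
\[
\vv_k(\lambda)=i\big(\tfrac12I-\Pi_k\big)\in\SSS^2 .
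\]
This is our identification of $\CP^1$ with $\SSS^2$. Since $|\det(\xi_k,\xi_{k+1})|=1$,
\begin{equation}\label{angle}
\tfrac12|\vv_{k+1}-\vv_k|=|\xi_k|^{-1}|\xi_{k+1}|^{-1}.
\end{equation}
In particular, consecutive directions are distinct. When no argument is shown, $\vv_k$ and $\dot\vv_k$ are evaluated at $\lambda=1$. We define the \emph{$k$-th axis} to be the oriented line
\begin{equation}\label{axis}
\ell_k=\{\vv_k\times\dot\vv_k+s\,\vv_k: s\in\R\},
\end{equation}
and we define $\nu_k\ge0$ by $e^{-\pi\nu_k}=\frac12|\vv_{k+1}-\vv_k|$. Thus $\nu_k=0$ exactly when $\vv_{k+1}=-\vv_k$.

Replacing $d$ by $id$ and $\arg W$ by $\arg W-\pi$ replaces $\theta$ by $\theta-\pi$ and $\psi_k$ by $-i\psi_{k+1}$. It does not change $f$, $N$ or $u$. So it suffices to prove statements about the index $k$ when $k=0$.

\section{The Iwasawa decomposition at an irregular end}\label{iwasawa}

Fix a point $z$ with $r$ large, and put $G=F^{-1}$ and $\Theta(\lambda)=w/\lambda-\bar w\lambda$. Then $\Theta^*=-\Theta$ and
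\begin{equation}\label{retheta}
\Re\Theta=r\big(|\lambda|^{-1}-|\lambda|\big)\cos(\varphi-\theta).
\end{equation}
Our starting point is the identity $G\xi_k=B\psi_k$. On the left, $G$ is unitary on the circle. The right side continues into the disc, and Lemma \ref{wkb} describes it as $\lambda\to0$.

\subsection{A Riemann--Hilbert problem}
Near $|\lambda|=1$ define the holomorphic functions
\[
n_k=(\xi_k^*\xi_k)^{1/2},\qquad q=\xi_0^*\xi_1,\qquad
\hat\nu=\frac1\pi\log(n_0n_1)=\frac1{2\pi}\log(1+qq^*).
\]
Let $U_0$ and $U_1$ be the holomorphic matrices, with values in $SU(2)$ on the circle, such that the first column of $U_0$ is $\xi_0/n_0$ and the second column of $U_1$ is $\xi_1/n_1$. The Gram--Schmidt process gives
\begin{equation}\label{gram}
\begin{gathered}
(\xi_0,\xi_1)=U_0\mat1q01n_0^{\sigma_3}=U_1\mat10{q^*}1n_1^{-\sigma_3},\\
U_0^{-1}U_1=e^{-\pi\hat\nu}\mat1q{-q^*}1 .
\end{gathered}
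\end{equation}
By \eqref{psirel}, $n_0(e^{i\pi}\lambda)=n_1(\lambda)$ and $U_0(e^{i\pi}\lambda)=-\sigma_3U_1(\lambda)\sigma_1$.

Divide the unit circle into the arcs $I_k=\{|\varphi-\theta+k\pi|<\pi/2\}$, $k=0,1$. Their endpoints $\pm\lambda_0$, where $\lambda_0=e^{i(\theta-\pi/2)}$, are the stationary points of $\Theta$. Let $D$ be the holomorphic function on the unit disc such that $D(0)>0$ and $\log|D|$ is the Poisson integral of $-\log n_0$ on $I_0$ and $\log n_1$ on $I_1$. Then $D^{\pm1}$ are bounded. The boundary data are odd, so $D(-\lambda)=1/D(\lambda)$ and $D(0)=1$. The functions $D_0=n_0D$ and $D_1=D/n_1$ have modulus one on $I_0$ and $I_1$ respectively, and we continue them across these arcs by reflection.

Near $\lambda_0$ we use the coordinates
\[
\lambda=\lambda_0e^{it},\qquad \tau=4\sin(t/2),\qquad\zeta=\sqrt r\,\tau,
\qquad\text{so that}\quad \Theta=2ir-i\zeta^2/4 .
\]
The unit disc corresponds to $\Im\tau>0$, and $I_0$ to $\tau>0$. Fix a small $\delta>0$, on which constants may depend, and let $\Delta=\{|\tau|<\delta\}$. Choose a thin lens-shaped neighbourhood $\mathcal L_0$ of $I_0$, with corners at $\pm\lambda_0$, and put $\mathcal L_1=-\mathcal L_0$. We require that the lenses be invariant under $\lambda\mapsto1/\bar\lambda$, that $\mathcal L_0$ lie in $|\varphi-\theta|<\pi/2$, and that $\mathcal L_0$ and $\mathcal L_1$ meet $\Delta$ in the sectors $|\arg(\pm\tau)|<\pi/4$. The whole configuration is a fixed one, rotated by $e^{i\theta}$.

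Define a piecewise holomorphic matrix of determinant $1$ by
\begin{equation}\label{defX}
X=\begin{cases}
G\,U_k\,(e^{\Theta}D_k)^{\sigma_3}&\text{in }\mathcal L_k,\ k=0,1,\\
B\,(\psi_0,\psi_1)\,(e^{\Theta}D)^{\sigma_3}&\text{elsewhere in }|\lambda|<1,\ \theta-\pi<\varphi<\theta,\\
B\,(\psi_0,\psi_{-1})\,(e^{\Theta}D)^{\sigma_3}&\text{elsewhere in }|\lambda|<1,\ \theta<\varphi<\theta+\pi,\\
(X^*)^{-1}&\text{elsewhere in }|\lambda|>1 .
\end{cases}
\end{equation}
In all the regions,
\begin{equation}\label{Xsym}
X^*=X^{-1},\qquad X(-\lambda)=-\sigma_3X(\lambda)\sigma_1 .
\end{equation}
Since $W=w+O(\lambda^2)$, formula \eqref{wkbeq} shows that $X$ has a limit at $\lambda=0$, and hence also at $\infty$:
\begin{equation}\label{X0}
X(0)=e^{(u+i\alpha)\sigma_3/2}E,\qquad K:=X(\infty)=(X(0)^\dagger)^{-1}.
\end{equation}
For our fixed $z$, the function $X$ is bounded.

The jumps of $X$ follow from \eqref{gram}. In the half-disc $\theta-\pi<\varphi<\theta$, on leaving $\mathcal L_0$ or $\mathcal L_1$, the matrix $X$ is multiplied on the right by
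\begin{equation}\label{jumps}
\mat1{qe^{-2\Theta}D_0^{-2}}01\qquad\text{or}\qquad\mat10{q^*e^{2\Theta}D_1^2}1
\end{equation}
respectively. On the segment of $\varphi=\theta$ between $0$ and $\mathcal L_0$, the jump is unipotent, with off-diagonal entry $\pm\mathfrak se^{-2\Theta}D^{-2}$. The other jumps are obtained from \eqref{Xsym}. By \eqref{retheta} and the bound for $\mathfrak s$, there is $c>0$ such that all jumps outside $\pm\Delta$ are
\begin{equation}\label{far}
I+O\big(e^{-cr(|\lambda|+1/|\lambda|)}\big).
\end{equation}

\subsection{The stationary points}
In the half-disc $|\tau|<2\delta$, $\Im\tau>0$, put $h=n_0D\,\tau^{i\hat\nu}$. All powers are principal. The harmonic function $\log|h|$ is bounded and vanishes for real $\tau\ne0$. So $\log h$ extends holomorphically to the full disc, with $|h|=1$ for real $\tau$, and
\begin{equation}\label{Dlocal}
D_0=h\,\tau^{-i\hat\nu},\qquad D_1=h\,(-\tau)^{-i\hat\nu}.
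\end{equation}
As a function of $\tau$ and $\theta$, $h$ is smooth. This is clear for $\tau\ne0$, and follows at $\tau=0$ from Cauchy's formula.

Put $q_0=q(\lambda_0)$ and $\nu=\nu(\theta)=\hat\nu(\lambda_0)$, and define
\begin{equation}\label{chi}
e^{i\chi}=e^{2ir}r^{i\nu/2}h(\lambda_0),\qquad p=q_0e^{-2i\chi},\qquad L=1+|q_0|\log r .
\end{equation}
Let $Z(\zeta)$ be the model solution of Lemma \ref{modellemma} with Stokes multiplier $p$. Its parameter $\beta$ satisfies $|\beta|^2=\nu$, and is given by
\begin{equation}\label{beta}
\beta=A(\theta)\,e^{-i(4r+\nu\log r)},\qquad
A(\theta)=\frac{e^{i\pi/4}}{\sqrt{2\pi}}\,e^{-\pi\nu/2}\,\Gamma(1+i\nu)\,\frac{q_0}{h(\lambda_0)^2}.
\end{equation}

We compare the jumps of $X$ and $Z$ on the cross $\Sigma_\times=\{\tau\in\Delta:\tau^4\le0\}$. On $\arg\tau=\pi/4$, by \eqref{jumps}, \eqref{Dlocal} and \eqref{modeljumps}, their off-diagonal entries are
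\[
e^{-4ir}e^{i\zeta^2/2}\,q\,h^{-2}\tau^{2i\hat\nu}\qquad\text{and}\qquad
e^{-4ir}e^{i\zeta^2/2}\,q_0\,h(\lambda_0)^{-2}\tau^{2i\nu}.
\]
On $\arg\tau=3\pi/4$ they are
\[
e^{4ir}e^{-i\zeta^2/2}\,q^*h^{2}(-\tau)^{-2i\hat\nu}\qquad\text{and}\qquad
e^{4ir}e^{-i\zeta^2/2}\,\bar q_0\,h(\lambda_0)^{2}(-\tau)^{-2i\nu}.
\]
The lower rays are obtained by reflection. On each ray the difference of the entries is
\begin{equation}\label{crosserr}
O\big(|\tau|\,(1+|q_0|\,|\log|\tau||)\,e^{-|\zeta|^2/2}\big).
\end{equation}

\subsection{The error term}
Define
\[
R=\begin{cases}K^{-1}X\,Z(\zeta(\lambda))^{-1}&\text{in }\Delta,\\
K^{-1}X\,\sigma_1Z(\zeta(-\lambda))^{-1}\sigma_1&\text{in }-\Delta,\\
K^{-1}X&\text{elsewhere.}\end{cases}
\]
Let $\Sigma$ be the jump contour of $R$, with $\pm\partial\Delta$ oriented clockwise. Write $R_+=R_-J$, where $R_+$ is the boundary value from the left, and put $\omega=R_+-R_-$.

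On $\partial\Delta$ we have $J=Z=I+Z_1/\zeta+O(r^{-1})$. On $\Sigma_\times$, the matrix $J-I$ is the difference just estimated, conjugated by the bounded matrix $Z$. So \eqref{crosserr} gives
\begin{equation}\label{crossnorm}
\|J-I\|_{L^j(\Sigma_\times)}=O\big(L\,r^{-1/2-1/(2j)}\big),\qquad j=1,2,\infty .
\end{equation}
The same holds in $-\Delta$, where $J(-\lambda)=\sigma_1J(\lambda)\sigma_1$. On the rest of $\Sigma$ we have \eqref{far}. Hence $\|J-I\|_{L^\infty(\Sigma)}\to0$ and $\|J-I\|_{L^2(\Sigma)}=O(r^{-1/2})$.

\begin{lemma}\label{smallnorm}
We have
\[
R(\lambda)=I+\frac1{2\pi i}\int_\Sigma\frac{\omega(\lambda')\,\dd\lambda'}{\lambda'-\lambda},
\]
where $\|\omega\|_{L^2(\Sigma)}=O(r^{-1/2})$ and $\|\omega\|_{L^2(\Sigma_\times)}=O(Lr^{-3/4})$. Moreover,
\begin{equation}\label{R0}
R(0)=I+r^{-1/2}(\Re\beta)\,\sigma_1+O(r^{-1}\log r).
\end{equation}
\end{lemma}

\begin{proof}
The function $R$ is bounded and tends to $I$ at infinity, so the integral representation is Cauchy's formula. Taking boundary values gives
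\begin{equation}\label{inteq}
\omega=(I+\mathcal C_-\omega)(J-I),
\end{equation}
where $\mathcal C_-$ is the boundary value of the Cauchy integral from the right. This operator is bounded on $L^2(\Sigma)$, with norm independent of $r$ and $\theta$. As $\|J-I\|_\infty\to0$, we get $\|\omega\|_2\le2\|J-I\|_2$ for large $r$. Inserting this in \eqref{inteq} and using \eqref{crossnorm} gives the bound on $\Sigma_\times$.

Next, $R(0)=I+\frac1{2\pi i}\int\omega\,\dd\lambda/\lambda$. By \eqref{inteq} and the Cauchy--Schwarz inequality, replacing $\omega$ by $J-I$ causes an error $O(r^{-1})$. The two crosses contribute $O(L/r)$. Since $\dd\lambda/\lambda=i\,\dd t$ and $\zeta=2\sqrt r\,t+O(\sqrt r\,t^3)$, the two circles contribute
\[
-\frac{i}{2\sqrt r}\,(Z_1+\sigma_1Z_1\sigma_1)+O(r^{-1})=\frac{\Re\beta}{\sqrt r}\,\sigma_1+O(r^{-1}).\qedhere
\]
\end{proof}

\subsection{The metric}
\begin{theorem}\label{metricthm}
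At a nondegenerate irregular end,
\begin{equation}\label{uasym}
u=-r^{-1/2}\Re\big(A(\theta)e^{-i(4r+\nu(\theta)\log r)}\big)+O(r^{-1}\log r),
\end{equation}
where $A$ is given by \eqref{beta} and
\[
|A(\theta)|^2=\nu(\theta)=-\frac1\pi\log\Big(\tfrac12|\vv_1(\lambda_0)-\vv_0(\lambda_0)|\Big).
\]
Moreover, $u_\theta$ and $u_{\theta\theta}$ are $O(r^{-1/3})$. If the end closes, then $g_+$ and $g_-$ are complete there, and their Gauss curvatures are $O(r^{-1/2})$.
\end{theorem}

\begin{proof}
By \eqref{X0}, $R(0)=X(0)^\dagger X(0)=E^{-1}e^{u\sigma_3}E=e^{-u\sigma_1}$. So \eqref{R0} gives \eqref{uasym}, and \eqref{angle} gives the formula for $\nu$. The last statement follows from \eqref{metrics} and \eqref{gauss}, because $|\dd w|^2$ is complete at the end.

To estimate the derivatives, use $e^{-i\theta}\lambda$ as the variable in the Riemann--Hilbert problem. Then $\Sigma$, $\Theta$, $\tau$ and $\zeta$ do not depend on $\theta$. The bound \eqref{far} survives differentiation in $\theta$; for $\mathfrak s$ this follows from Cauchy's estimates. The functions $q$, $\hat\nu$ and $h$ are smooth in $\theta$. Differentiating $\beta$ costs a factor $O(\log r)$, and differentiating $\tau^{i\hat\nu}$ costs a factor $O(|\log|\tau||)$. By Lemma \ref{modellemma}, the first two $\beta$-derivatives of $Z$ are $O(1/\zeta)$ at infinity and $O(\log^2|\zeta|)$ at $0$. On the crosses, all these logarithms are multiplied by the factor $|\tau|e^{-|\zeta|^2/2}$ of \eqref{crosserr}.

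Therefore, for $j=1,2$, the functions $\partial_\theta^jJ$ and $\lambda^{-1}\partial^j_\theta J$ are $O(r^{-1/2}\log^3r)$ in $L^1\cap L^\infty$. Differentiating \eqref{inteq} gives the same bound for $\partial_\theta^j\omega$ in $L^2$. It then holds for $\partial_\theta^jR(0)$, because $R(0)=I+\frac1{2\pi i}\int(I+\mathcal C_-\omega)(J-I)\,\dd\lambda/\lambda$.
\end{proof}

\section{The legs of an irregular end}\label{legs}

To obtain the surface we must differentiate $F$ at $\lambda=1$. The result depends on whether this point is close to a stationary point.

\subsection{The legs}
\begin{theorem}\label{legthm}
For each $k$ there are an orthonormal basis $\mathbf n_1,\mathbf n_2$ of $\vv_k^\perp$ and smooth functions $c_1(\theta),c_2(\theta)$ such that, uniformly in closed subsectors of $|\theta-k\pi|<\pi/2$,
\begin{align*}
f&=\vv_k\times\dot\vv_k+\big(4|x|+c_1(\theta)\big)\vv_k+O(r^{-1/2}),\\
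N&=\cos\big(4y+c_2(\theta)\big)\,\mathbf n_1+\sin\big(4y+c_2(\theta)\big)\,\mathbf n_2+O(r^{-1/2}).
\end{align*}
Thus $f$ is asymptotic to the positive half of the axis $\ell_k$, and $g_\pm$ wind infinitely often around the cylinder of radius $1$ about $\ell_k$.
\end{theorem}

\begin{proof}
Let $k=0$. Choose $\delta$ so small that, for $\theta$ in the given subsector, the point $\lambda=1\in I_0$ lies outside $\pm\Delta$ and at a fixed distance from $\Sigma$. By Lemma \ref{smallnorm}, $R-I$ and $\dot R$ are $O(r^{-1/2})$ at this point. By \eqref{defX},
\[
F=F_0R^{-1}K^{-1},\qquad F_0=U_0(e^\Theta D_0)^{\sigma_3}.
\]
The matrix $F_0$ is unitary on the circle and $K$ does not depend on $\lambda$. Hence
\[
f=\dot U_0U_0^{-1}+\big(\dot\Theta+\dot D_0/D_0\big)\Ad_{U_0}\sigma_3+O(r^{-1/2}).
\]
Here $\dot\Theta=-2ix$ and $\Ad_{U_0}\sigma_3=2i\vv_0$, while $\dot D_0/D_0$ is imaginary and depends only on $\theta$. As $\dot\vv_0=[\dot U_0U_0^{-1},\vv_0]$, the component of $\dot U_0U_0^{-1}$ orthogonal to $\vv_0$ is $\vv_0\times\dot\vv_0$. This proves the first formula.

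By \eqref{X0}, $\Ad_{K^{-1}}e_3=e_1$, so $N=\Ad_{F_0}e_1+O(r^{-1/2})$. At $\lambda=1$ we have $e^{\Theta\sigma_3}=\exp(4ye_3)$, and the second formula follows.
\end{proof}

We call the restriction of the surface to the sector $|\theta-k\pi|<\pi/2$ its \emph{$k$-th leg}. The next theorem shows that these are exactly the sectors in which $|f|$ grows linearly in $r$. An end that closes has $m$ of them. Two legs that are not consecutive may have the same direction.

\subsection{Between two legs}
Let $\beta_0$ be the model parameter with Stokes multiplier $q_0$, and let $M_0$ be the corresponding matrix in \eqref{modeleq}. For real $s$ put
\[
Y(s)=U_0(\lambda_0)P_\to(s;\beta_0)^{-1}\in SU(2),\qquad \gamma^\theta(s)=-\Ad_{Y(s)}(se_3+M_0).
\]
This curve depends continuously on $\theta$ and does not depend on $r$. From $Y'=-Y(se_3+M_0)$ we find, for $\gamma=\gamma^\theta$,
\begin{equation}\label{filament}
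\gamma'=-\Ad_Ye_3,\qquad \gamma=s\gamma'+\gamma'\times\gamma'',\qquad|\gamma(s)|^2=s^2+4\nu .
\end{equation}
So $\gamma$ has unit speed and curvature $2\sqrt\nu$, and if $\nu>0$ its torsion is $s$. By \eqref{gram} and \eqref{connection}, we also have $Y=U_1(\lambda_0)P_\gets(s;\beta_0)^{-1}$. The asymptotics of $P_\to$ and $P_\gets$ now give, uniformly in $\theta$,
\begin{equation}\label{gammaends}
\gamma^\theta(s)=\begin{cases}|s|\,\vv_0(\lambda_0)+O(1),&s\ge0,\\ |s|\,\vv_1(\lambda_0)+O(1),&s\le0.\end{cases}
\end{equation}
The middle equation of \eqref{filament} says that $\gamma$ is the profile of a self-similar solution of the vortex filament equation. These curves, and the relation between their curvature and the angle between their two ends, were studied by Guti\'errez, Rivas and Vega \cite{GRV}.

Let $\gamma_0=\gamma^{\pi/2}$, which corresponds to $\lambda_0=1$. Define $\gamma_k$ in the same way after shifting the indices. It has curvature $2\sqrt{\nu_k}$, and its ends have the directions $\vv_k$ and $\vv_{k+1}$.

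\begin{theorem}\label{conethm}
Uniformly for $k\pi\le\theta\le(k+1)\pi$,
\begin{align}
|f|&=4\sqrt{x^2+\nu_kr}+O(\log r),\label{size}\\
f&=2\sqrt r\;\gamma_k\big(2(-1)^kx/\sqrt r\big)+o\big(|x|+\sqrt r\big).\label{cone}
\end{align}
If $\nu_k=0$, then $f$ is bounded on the ray $\theta=(k+\frac12)\pi$.
\end{theorem}

\begin{proof}
Let $k=0$. For $\theta$ bounded away from $\pi/2$, both formulas follow from Theorem \ref{legthm} and \eqref{gammaends}. So assume that $\lambda=1$ lies in $|\tau|\le\delta/2$. At this point
\[
t=\frac\pi2-\theta,\qquad x=r\sin t,\qquad\dot\zeta=2\sqrt r\cos\frac t2,\qquad\zeta\dot\zeta=4x .
\]
We will show that
\begin{equation}\label{claim}
f=\dot\zeta\,\Ad_V\gamma^\theta(\zeta)+O(L),\qquad\text{with } V\in SU(2),\ \ V=I+O(|t|^{1/2}).
\end{equation}

\emph{Step 1: the frame in $\Delta$.} Write $P=P_\to(\zeta;\beta)$, which is an entire function of $\zeta$, and put
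\[
h_\pm=e^{2ir}r^{i\nu/2}\,h\,(\pm\tau)^{-i(\hat\nu-\nu)} .
\]
By \eqref{gram}, \eqref{defX} and \eqref{Dlocal}, in $\Delta$ we have $R=K^{-1}G\Lambda P^{-1}$. In the right, upper and left sectors, $\Lambda$ is respectively
\[
U_0h_+^{\sigma_3},\qquad U_0\mat1q01h_+^{\sigma_3}\mat1{-p}01,\qquad U_1h_-^{\sigma_3}P_\gets^{-1}P_\to .
\]
In the lower sector, $\Lambda=(\Lambda^*)^{-1}$. Note that $P_\gets^{-1}P_\to$ is constant and that $\Lambda$ is unitary for real $\tau$.

As $\tau\to0$ we have $h_\pm\to e^{i\chi}$. By \eqref{gram}, \eqref{chi} and \eqref{connection}, $\Lambda$ has the same limit $\Lambda_0=U_0(\lambda_0)e^{i\chi\sigma_3}$ in all four sectors. Since $\partial_\tau\hat\nu=O(|q_0|+|\tau|)$,
\begin{equation}\label{Lambda}
|\Lambda-\Lambda_0|/|\tau|+|\partial_\tau\Lambda|=O\big(1+|q_0|\,|\log|\tau||\big).
\end{equation}
Also $\beta_0=e^{2i\chi}\beta$, so Lemma \ref{modellemma}(3) gives, for real $\zeta$,
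\begin{equation}\label{gammaid}
-\Ad_{\Lambda_0P^{-1}}(\zeta e_3+M)=\gamma^\theta(\zeta).
\end{equation}
Finally, let $\varrho$ be the distance from $\lambda$ to $\Sigma_\times$. For $|\tau|\le\delta/2$, Lemma \ref{smallnorm} and the Cauchy--Schwarz inequality give
\begin{equation}\label{Rpoint}
|R-I|\le Cr^{-1/2}+CLr^{-3/4}\varrho^{-1/2},\qquad|\partial_\lambda R|\le Cr^{-1/2}+CLr^{-3/4}\varrho^{-3/2}.
\end{equation}

\emph{Step 2: the case $|\zeta|\ge1$ at $\lambda=1$.} Here $\varrho\ge cr^{-1/2}$. So $R$ and $R^{-1}$ are bounded, and $\dot R$ and $\dot\Lambda$ are $O(L)$. Differentiating $F=\Lambda P^{-1}R^{-1}K^{-1}$ and using \eqref{gammaid} gives \eqref{claim}, with $V=\Lambda\Lambda_0^{-1}$.

\emph{Step 3: the case $|\zeta|\le1$ at $\lambda=1$.} The function $H=K^{-1}G\Lambda_0P^{-1}$ is holomorphic in all of $\Delta$. On the circle $|\zeta|=2$, \eqref{Lambda} gives
\[
H=R\,P\Lambda^{-1}\Lambda_0P^{-1}=R\,\big(I+O(Lr^{-1/2})\big).
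\]
The singularity $\varrho^{-1/2}$ in \eqref{Rpoint} is integrable along this circle, so
\[
\oint_{|\zeta|=2}|H-I|\,|\dd\zeta|=O(Lr^{-1/2}).
\]
By Cauchy's formula, $H-I$ and $\partial_\zeta H$ are $O(Lr^{-1/2})$ for $|\zeta|\le1$. Thus $\dot H=O(L)$. Differentiating $F=\Lambda_0P^{-1}H^{-1}K^{-1}$ gives \eqref{claim}, with $V=I$.

\emph{Step 4: conclusion.} By \eqref{filament} and \eqref{claim},
\[
|f|=4\sqrt{x^2+\nu(\theta)\,r\cos^2(t/2)}+O(L).
\]
Since $r\,|\nu(\theta)\cos^2(t/2)-\nu_0|\le Cr|t|\le C'|x|$, this implies \eqref{size}. If $\nu_0=0$ and $\theta=\pi/2$, then $x=0$, $q_0=0$ and $L=1$, so $f$ is bounded.

It remains to check \eqref{cone} along sequences with $r\to\infty$ and $t\to0$. Put $s=2x/\sqrt r$. Then $\zeta=s(1+o(1))$, $\dot\zeta=2\sqrt r(1+o(1))$ and $V\to I$. If $s$ converges, \eqref{cone} follows from \eqref{claim} and the continuity of $\gamma^\theta(s)$. If $s\to\pm\infty$, it follows from \eqref{claim} and \eqref{gammaends}.
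\end{proof}

\begin{corollary}\label{propercor}
A nondegenerate irregular end is never bounded. If it closes, then $f$ and $g_\pm$ are proper at the end if and only if $\vv_{k+1}\neq-\vv_k$ for every $k$.
\end{corollary}

\begin{proof}
This is immediate from Theorem \ref{conethm}, as $|g_\pm-f|=1$.
\end{proof}

\subsection{Polynomial potentials}
\begin{proof}[Proof of Theorem \ref{mainthm}]
The point at infinity is a nondegenerate irregular end of order $m$. It closes, because $\Phi$ is defined on $\C$. As $\Phi(0,\lambda)=I$, we have $\xi_k=\psi_k(0,\lambda)$, so the two definitions of $\vv_k$ agree. The four items are now Theorems \ref{metricthm}, \ref{legthm} and \ref{conethm} and Corollary \ref{propercor}.
\end{proof}

\begin{example}
Let $(a,b)=(1,cz^{m-2})$, with $c\ne0$ and $m\ge3$. The substitution $z\mapsto e^{2\pi i/m}z$ conjugates $\eta$ by a diagonal unitary matrix, and shows that $\vv_{k+1}$ is obtained from $\vv_k$ by a rotation through $2\pi/m$. These vectors cannot be opposite, and we recover the properness theorem of \cite{TPF}.
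\end{example}

\begin{example}
Let $a,b$ be nonzero constants, and put $u_0=\frac12\log|a/b|$. We can take $w=\sqrt{ab}\,z$ and $\xi_k=S\varepsilon_k$. Then $q=-\sinh u_0$ and $\nu=\frac1\pi\log\cosh u_0$. The two legs are opposite only if $u_0=0$, when $g_\pm$ are round cylinders. To first order in $u_0$, the leading term of \eqref{uasym} is $u_0(2\pi r)^{-1/2}\cos(4r-\pi/4)$. This agrees with the Bessel solution $u_0J_0(4r)$ of the linearization of \eqref{gauss}.
\end{example}

\section{Surfaces with prescribed legs}\label{prescribe}

Let $m\geq3$. Call a cyclically ordered $m$-tuple in $\CP^1$ \emph{admissible} if consecutive entries are distinct and at least three entries are distinct. For a monic polynomial $\mathsf p$ of degree $m-2$, let $\mathsf c_k(\mathsf p)\in\CP^1$ be the line spanned by $(\phi(0),-\phi'(0))^t$, where $\phi$ is a nonzero solution of $\phi''=\mathsf p\phi$ that decays along the ray of argument $2\pi k/m$. The lines $\mathsf c_k$ depend holomorphically on $\mathsf p$.

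We use the following theorem of Sibuya \cite{Si} and Bakken \cite{Ba}, which rests on work of Nevanlinna; see the introduction of \cite{AB} for this formulation. \emph{The map $\mathsf p\mapsto(\mathsf c_k(\mathsf p))_k$ is a surjective local biholomorphism from the monic polynomials of degree $m-2$ whose roots sum to zero onto the space of admissible $m$-tuples modulo $PGL(2,\C)$.} It follows that
\begin{equation}\label{submersion}
(T,\mathsf p)\mapsto\big(T\mathsf c_k(\mathsf p)\big)_k,\qquad T\in SL(2,\C),
\end{equation}
is a holomorphic submersion onto the set of admissible $m$-tuples.

\begin{theorem}\label{prescribethm}
Let $m\ge3$, and let $\ell_k$, $k\in\Z/m$, be oriented lines in $\R^3$ whose directions form an admissible $m$-tuple. Let $Q$ be any polynomial of degree $m-2$. Then there is a complete conformal immersion $g:\C\to\R^3$, with constant mean curvature $1/2$ and Hopf differential $Q\,\dd z^2$, that has exactly $m$ legs, the $k$-th of which is asymptotic to the unit cylinder about the positive half of $\ell_k$. The immersion is proper if and only if no two consecutive lines have opposite directions.
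\end{theorem}

\begin{proof}
We take $a=1$. After a linear change of the coordinate $z$, prescribing the Hopf differential amounts to prescribing a monic polynomial $b(z,0)$ of degree $m-2$.

Formula \eqref{axis} identifies oriented lines with tangent vectors $(\vv,\dot\vv)$ of $\SSS^2$. So prescribing the axes amounts to prescribing the $1$-jets at $\lambda=1$ of the holomorphic curves $\lambda\mapsto\C\xi_k(\lambda)$ in $\CP^1$. Since \eqref{submersion} is a surjective submersion, there are holomorphic germs $T(\lambda)$ and $\mathsf p_\lambda$ at $\lambda=1$ such that the curves $T(\lambda)\mathsf c_k(\mathsf p_\lambda)$ have the required jets.

Suppose that $b$ is a monic polynomial of degree $m-2$ in $z$. The equation $\dd\psi=-\eta\psi$ says that $\psi=(\phi,-\lambda\phi_z)^t$ and $\phi_{zz}=\lambda^{-2}b\phi$. In the variable $\tilde z=\lambda^{-2/m}z$ this becomes $\phi''=\tilde{\mathsf p}_\lambda\phi$, where
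\[
\tilde{\mathsf p}_\lambda(\tilde z)=\lambda^{4/m-2}\,b(\lambda^{2/m}\tilde z,\lambda)
\]
is monic. Therefore
\[
\C\xi_k(\lambda)=\Phi(0,\lambda)\,\lambda^{(1/m-1/2)\sigma_3}\,\mathsf c_k(\tilde{\mathsf p}_\lambda).
\]
By interpolation, choose the lower coefficients of $b$ to be polynomials in $\lambda^2$ such that $b(z,0)$ is as prescribed and $\tilde{\mathsf p}_\lambda=\mathsf p_\lambda+O((\lambda-1)^2)$.

Next choose $\Phi(0,\lambda)$ with the same $1$-jet at $\lambda=1$ as $T(\lambda)\lambda^{(1/2-1/m)\sigma_3}$. This can be done with the required symmetry. Indeed, a holomorphic germ in $SL(2,\C)$ is a product of upper and lower unipotent germs, and each off-diagonal entry can be replaced by an odd polynomial in $\lambda$ with the same $1$-jet.

The potential has a nondegenerate irregular end of order $m$ with the given axes. Since $a=1$, the surface $g=g_+$ is immersed on all of $\C$. Now apply Theorems \ref{metricthm} and \ref{legthm} and Corollary \ref{propercor}.
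\end{proof}

\section{The singular set}\label{singular}

By \eqref{metrics}, the singular set of $f$ on the end is $\{u=0\}$, and the null direction there is $\partial_y$. Also $f$ is a front, because $g_\pm$ are immersed. Consider a singular point with $\dd u\neq0$. By the criteria of \cite{KRSUY}, it is a cuspidal edge if $u_y\ne0$, and a swallowtail if $u_y=0$ and $u_{yy}\ne0$.

\begin{theorem}\label{singthm}
Suppose that a nondegenerate irregular end of order $m$ closes, and that $\vv_1(\lambda)\ne-\vv_0(\lambda)$ for $|\lambda|=1$ and all $\varphi\in\R$. Let $\kappa$ be the integer nearest to $1/(2\pi)$ times the increase of $\arg\beta$ along a large circle $|z|=\mathrm{const}$, where $\beta$ is given by \eqref{beta}. Then, outside a compact set:
\begin{enumerate}
\item If $\kappa=0$, the singular set is an infinite sequence of nested closed curves, and the regular regions between them are annuli.
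\item If $\kappa\ne0$, the singular set consists of $2|\kappa|$ disjoint spirals that tend to the end, and the regular regions between them are infinite strips.
\item A singular curve has exactly one swallowtail each time that it crosses a leg, and all its other points are cuspidal edges. In case {\rm(1)}, each curve has exactly $m$ swallowtails.
\end{enumerate}
\end{theorem}

\begin{proof}
The hypothesis says that $A$ has no zeros. By \eqref{metrics}, $u$ is single-valued, so we need only consider a bounded range of $\theta$. Take a sequence $w_j\to\infty$ with $\theta_j\to\theta_\infty$ and $\beta(w_j)\to\beta_\infty$. By \eqref{uasym},
\[
\sqrt{r_j}\;u(w_j+w')\longrightarrow-\Re\Big(\beta_\infty\exp\big(-4i\Re(e^{-i\theta_\infty}w')\big)\Big)
\]
locally uniformly in $w'$. By \eqref{gauss} and interior elliptic estimates, all derivatives converge too.

Let $\partial_n$ be the vector field in the direction of increasing $|z|$ that has unit length for $|\dd w|^2$. It is defined on the end itself, and $\partial_n=\partial_r+o(1)$. The convergence above shows that
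\[
\sqrt r\,\big(u+\tfrac i4\partial_nu\big)=-\beta+o(1),
\]
and that $\Xi=\arg(u+\frac i4\partial_nu)$ satisfies $\dd\Xi=-4\,\dd r+o(1)$. So, far out on the universal cover, $\Xi$ decreases strictly to $-\infty$ along each ray $\arg z=\mathrm{const}$. It increases by $2\pi\kappa$ in one turn.

The singular set is the union of the level sets $\Xi=\pi/2+j\pi$, $j\in\Z$, each of which is a graph over $\arg z$. If $\kappa=0$, those with $j\ll0$ project to nested closed curves. If $\kappa\neq0$, the deck transformation identifies the levels $j$ and $j+2\kappa$, and each of the resulting $2|\kappa|$ curves spirals out to the end. This proves (1) and (2).

On the singular set, $|u_r|\ge cr^{-1/2}$, so $\theta$ is a parameter on each singular curve. By Theorem \ref{metricthm},
\[
\frac{u_y}{u_r}=\sin\theta+\frac{u_\theta\cos\theta}{r\,u_r}=\sin\theta+O(r^{-5/6}).
\]
Thus $u_y$ changes sign along the curve near each $\theta\in\pi\Z$, and it can vanish only where $\sin\theta=O(r^{-5/6})$.

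We have $u_{rr}=O(r^{-1/2})$. Since $u_\theta$ solves the linearization of \eqref{gauss}, interior estimates also give $u_{r\theta}=O(r^{-1/3})$. Hence, at a singular point with $u_y=0$,
\begin{align*}
u_{yy}&=u_{rr}\sin^2\theta+\Big(\frac{u_{r\theta}}r-\frac{u_\theta}{r^2}\Big)\sin2\theta+\Big(\frac{u_r}r+\frac{u_{\theta\theta}}{r^2}\Big)\cos^2\theta\\
&=\frac{u_r}r\,\big(1+o(1)\big).
\end{align*}
So the point is a swallowtail. The singular curve is tangent to $\partial_y$ there. If $\theta$ is near $k\pi$, the derivative of $u_y/u_r$ along the curve, with respect to $\theta$, therefore has the sign $(-1)^k$. As all its zeros near $k\pi$ are crossed in the same direction, there is only one. This proves (3).
\end{proof}

\section{Conclusions and further questions}

At a nondegenerate irregular end, the curves $\vv_k(\lambda)$ on the sphere control the geometry. Their values at $\lambda=1$ are the directions of the legs, and their velocities locate the axes. The distance between consecutive curves is what fixes the amplitude of the oscillation of the metric. Three questions remain open.

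\subsection{Degenerate ends}
Definition \ref{enddef} excludes potentials whose leading coefficient vanishes somewhere in $|\lambda|\le1$. This happens, for example, if the irregular term is multiplied by $(\lambda^2-1)^2$ in order to close a period. Our proofs do not apply to these ends. We expect that zeros inside the disc replace the round cylinders by other surfaces of finite type.

\subsection{The compact part of the singular set}
Theorem \ref{singthm} says nothing about the singular curves near the basepoint. In particular, it does not decide whether the central regular region for $(a,b)=(1+z^n,z^{n-2})$ is always an embedded disc, as the computations in \cite[\S6.1]{Br} suggest.

\subsection{An intrinsic characterization}
The CMC ends studied here are complete, have finitely many umbilics, and have Gauss curvature that decays like the inverse square root of the distance. It would be interesting to know whether every CMC end with these properties has finitely many cylindrical legs.

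\appendix
\section{The model problem}\label{model}

For $\beta\in\C$ put $\nu=|\beta|^2$, and consider the equation
\begin{equation}\label{modeleq}
P'(\zeta)=(\zeta e_3+M)P(\zeta),\qquad M=\mat0\beta{-\bar\beta}0 .
\end{equation}
Divide the $\zeta$-plane into the four closed quadrants centred on the half-axes, labelled $\to,\uparrow,\gets,\downarrow$. The following facts are classical \cite{Its,DZ}. We include the computation to fix the constants.

\begin{lemma}\label{modellemma}
There are unique entire solutions $P_\to,P_\uparrow,P_\gets,P_\downarrow$ of \eqref{modeleq} such that the function
\[
Z=P_\bullet\,\big(e^{-i\zeta^2/4}\zeta^{-i\nu}\big)^{\sigma_3}\quad\text{in the quadrant }\bullet,
\]
with $(-\zeta)^{-i\nu}$ in place of $\zeta^{-i\nu}$ in the left quadrant, satisfies $Z=I+Z_1/\zeta+O(\zeta^{-2})$. They have determinant $1$, and:
\begin{enumerate}
\item The expansion is locally uniform in $\beta$ and may be differentiated with respect to $\Re\beta$ and $\Im\beta$. The matrix $Z_1$ is traceless, with $(Z_1)_{12}=i\beta$ and $(Z_1)_{21}=i\bar\beta$. The function $Z$ is bounded and $Z(\bar\zeta)^\dagger=Z(\zeta)^{-1}$. For real $\zeta$, both $P_\to$ and $P_\gets$ are unitary.
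\item Define the Stokes multiplier $p=\sqrt{2\pi}\,e^{-i\pi/4}e^{\pi\nu/2}\beta/\Gamma(1+i\nu)$. Then $1+|p|^2=e^{2\pi\nu}$, the map $\beta\mapsto p$ is a diffeomorphism of $\C$, and
\begin{equation}\label{connection}
\begin{gathered}
P_\uparrow=P_\to\mat1p01=P_\gets\mat10{\bar p}1e^{-\pi\nu\sigma_3},\\
P_\to^{-1}P_\gets=e^{-\pi\nu}\mat1p{-\bar p}1 .
\end{gathered}
\end{equation}
Consequently, on the rays $\arg\zeta=\pi/4$ and $\arg\zeta=3\pi/4$ respectively,
\begin{equation}\label{modeljumps}
Z_\uparrow=Z_\to\mat1{p\zeta^{2i\nu}e^{i\zeta^2/2}}01,\qquad
Z_\uparrow=Z_\gets\mat10{\bar p(-\zeta)^{-2i\nu}e^{-i\zeta^2/2}}1 .
\end{equation}
\item For real $\chi$, $P_\bullet(\zeta;e^{2i\chi}\beta)=e^{i\chi\sigma_3}P_\bullet(\zeta;\beta)e^{-i\chi\sigma_3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substituting a formal series gives $Z_1$ and the exponent $\nu$. The existence and uniqueness of the $P_\bullet$ are part of the standard theory of irregular singular points \cite{Wa}. The solutions are holomorphic, with locally uniform expansions, in the two entries of $M$ regarded as independent parameters. Cauchy's estimates then justify differentiation. The symmetries in (1) and (3) follow from uniqueness.

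The first column is recessive on $\arg\zeta=\pi/4$, and the second on $\arg\zeta=3\pi/4$. So the first line of \eqref{connection} holds with some numbers $p$ and $p'$ in place of $p$ and $\bar p$. This gives
\[
P_\to^{-1}P_\gets=e^{-\pi\nu}\mat{e^{2\pi\nu}-pp'}{p}{-p'}{1}.
\]
As this matrix lies in $SU(2)$, we get $p'=\bar p$ and $1+|p|^2=e^{2\pi\nu}$.

To find $p$, put $s=e^{-i\pi/4}\zeta$. The entries of the first row of $P$ solve Weber's equation of index $i\nu$ in $s$. Comparing asymptotics with those of the parabolic cylinder functions $\mathcal D_n(s)\sim s^ne^{-s^2/4}$ gives
\begin{gather*}
(P_\to)_{11}=e^{-\pi\nu/4}\mathcal D_{i\nu}(s),\qquad
(P_\to)_{12}=i\beta e^{i\pi/4-\pi\nu/4}\mathcal D_{-1-i\nu}(is),\\
(P_\uparrow)_{12}=i\beta e^{-3i\pi/4+3\pi\nu/4}\mathcal D_{-1-i\nu}(-is).
\end{gather*}
The value of $p$ follows from $(P_\uparrow)_{12}=(P_\to)_{12}+p(P_\to)_{11}$ and the connection formula \cite[\S12.2]{DLMF}
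\[
\sqrt{2\pi}\,\mathcal D_{i\nu}(s)=\Gamma(1+i\nu)\big(e^{-\pi\nu/2}\mathcal D_{-1-i\nu}(is)+e^{\pi\nu/2}\mathcal D_{-1-i\nu}(-is)\big).
\]
Finally, $\nu=\frac1{2\pi}\log(1+|p|^2)$, so $\beta$ is a smooth function of $p$.
\end{proof}

\end{document}
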